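# Short proofs of the minimax theorems for mean estimation beyond MCAR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Verchand, Berrett, Wang and Samworth [1] showed that a Gaussian mean can be estimated consistently even when most of the data are missing not at random. They bounded the minimax rate from both sides, up to a logarithm. We give a short proof of this theorem, with the same estimator, hypotheses and explicit constants. The proof also shows that their estimator loses no logarithm.

We then treat their other main result, on arbitrary contamination. A simpler algorithm has a one-line covariance calculation and removes the logarithmic factor there too.

## 1. Statements and previous work

A missing value is written $\star$. Given a model for i.i.d. data $Z_1,\dots,Z_n$, let $\mathcal M(\delta)$ be the minimax $(1-\delta)$-quantile of $\|\hat\theta-\theta\|_2^2$. The symbols $\lesssim$ and $\asymp$ hide universal constants.

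### 1.1 The Gaussian realisable model

Fix $\sigma>0$, $\epsilon\in[0,1)$ and $q\in(0,1]$. For $\delta\in(0,1]$ put
$$p=q(1-\epsilon),\quad N=np,\quad \lambda=\log(1+\epsilon/p),\quad b=\log(1+4\epsilon/p),\quad \ell=\log(4/\delta).$$

Draw $X\sim\mathsf N(\theta,\sigma^2)$, with density $\phi_\theta$. With probability $1-\epsilon$, an independent coin of bias $q$ decides whether $X$ is revealed. Otherwise an arbitrary rule, which may look at $X$, decides.

Thus $\mathbb P(Z\ne\star\mid X=x)$ is an arbitrary measurable function with values in $[p,p+\epsilon]$. The class $\mathcal R(\theta)$ of possible laws of $Z$ therefore consists of the laws on $\mathbb R\cup\{\star\}$ whose restriction to $\mathbb R$ has a density $h$ with
$$p\,\phi_\theta\le h\le p\,e^{\lambda}\phi_\theta. \tag{1}$$

Let $d_K(R,R')=\sup_x|R(-\infty,x]-R'(-\infty,x]|$, and let $\hat R_n$ be the empirical law. The estimator $\hat\theta^K$ of [1] minimises $\theta\mapsto\inf_{R\in\mathcal R(\theta)}d_K(\hat R_n,R)$.

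**Main Theorem** ([1, §4.1, Theorems 8 and 9]).

*(i) Let $\xi\in(0,1)$, $N\ge e$, $\ell\le N^{1-\xi}/6400$ and $b\le\frac{7\xi}{128}\log N$. Under any $R\in\mathcal R(\theta)$, with probability at least $1-\delta$,*
$$(\hat\theta^K-\theta)^2\lesssim K\sigma^2\Big(\frac{\ell}{N}+\frac{b^2}{\log N}\Big),\qquad
K=\begin{cases}1,& b\le2\sqrt{\ell/N},\\ \log N,&2\sqrt{\ell/N}<b\le4\sqrt{\ell/N^{1-\xi}},\\ 1/\xi,&b>4\sqrt{\ell/N^{1-\xi}}.\end{cases}$$

*(ii) Let $\delta\le1/4$ and $\lambda\le\log N$. Then*
$$\mathcal M(\delta)\ge\frac{\sigma^2\log(1/\delta)}{40N}+\frac{\sigma^2\lambda^2}{32\log N},$$
*and $\mathcal M(\delta)=\infty$ if $\delta<(1-p)^n/2$.*

We obtain both bounds by substituting into the following result, which has no regimes.

**Theorem 1.**

*(a) Suppose $w:=80\sqrt{e^\lambda\ell/N}\le1$. Under any $R\in\mathcal R(\theta)$, with probability at least $1-\delta$,*
$$|\hat\theta^K-\theta|\le\frac{\sigma(\lambda+v)}{\sqrt{1+\log(v/w)}}\qquad\text{for every }v\in[w,1].$$

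*(b) Let $\delta\le1/4$, $\Delta>0$ and $t=(\lambda/\Delta-\Delta/2)_+$. If $N\Delta^2e^{-t^2/2}\le\frac25\log(1/\delta)$, then $\mathcal M(\delta)\ge\sigma^2\Delta^2/4$.*

### 1.2 Earlier proofs

For (i), the proof in [1] bounds the distance between two classes by a difference of two Gaussian distribution functions, chosen in one of two ways. It proves monotonicity of this difference and then inverts it separately in four regimes. For (ii), it evaluates a Kullback–Leibler divergence in closed form and estimates the resulting terms.

Three later papers return to the problem.

- Diakonikolas, Kane and Pittas [2] give more concise proofs, with what they describe as slightly weaker guarantees.
- Ma, Verchand, Gao and Samworth [3] obtain the sharp rate with a different procedure, based on tuned empirical quantiles.
- Verchand, Pensia, Haque and Kuditipudi [4] build on that procedure and prove matching lower bounds in high dimension and at high confidence.

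For arbitrary contamination, the best bound I know is that of [1], which improves on Hu and Reingold [5]. It is recalled in Section 4.

### 1.3 What is new

- **Upper bound.** We bound the likelihood ratio before integrating. Only one Gaussian tail appears, and the resulting inequality can be solved directly for the error. No monotonicity lemma or regime-by-regime inversion is needed.
- **Lower bound.** We use the pair of laws from [1], written as a clipped maximum. A reflection turns their divergence into one nonnegative integral, which is bounded in one line.
- **No logarithmic loss.** The original estimator $\hat\theta^K$, which does not depend on $\delta$, attains the sharp rate (Corollary 2). The rate itself is due to [3, 4].
- **Arbitrary contamination.** An unbiased linear correction replaces the imputed block means of [1]. This removes the inverse binomial moments, the Hadamard product bounds and the bias analysis. Unequal batches remove the logarithmic factor (Theorem 3).

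No result of [1]–[5] is used in the proofs. My account of [2]–[4] rests on their main texts rather than their appendices, and I claim no priority for the individual elementary inequalities.

## 2. Standard tools

**(F1) Bernstein's inequality.** If $J$ is binomial with mean at most $m$, then $|J-\mathbb EJ|\le\sqrt{2m\ell}+2\ell/3$ with probability at least $1-2e^{-\ell}$.

**(F2) The Dvoretzky–Kiefer–Wolfowitz inequality** [6]. The empirical distribution function $G_J$ of $J$ independent draws from $G$ satisfies $J\|G_J-G\|_\infty\le\sqrt{J\ell/2}$ with probability at least $1-2e^{-\ell}$.

**(F3) A Gaussian tail bound.** For $s\ge1$ we have $\Phi(-s)\ge0.15\,e^{1-s^2}$. Indeed, $\Phi(-1)>0.15$, and $e^{s^2}\Phi(-s)$ increases on $[1,\infty)$ by Mills' inequality $\Phi(-s)\ge s\phi(s)/(1+s^2)$.

**(F4) The two-point method.** Let $\delta\le 1/4$, and let $R_0,R_1$ be laws in the model whose parameters are at distance $\Delta$. Then $\mathcal M(\delta)\ge\Delta^2/4$ if either
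$$\mathrm{TV}(R_0^{\otimes n},R_1^{\otimes n})<1-2\delta\qquad\text{or}\qquad n\,\mathrm{KL}(R_0,R_1)\le\tfrac15\log(1/\delta).$$

The first condition suffices because the two events $\{\|\hat\theta-\theta_i\|_2<\Delta/2\}$ are disjoint. The second implies the first by the Bretagnolle–Huber inequality $\mathrm{TV}^2\le1-e^{-\mathrm{KL}}$ [7, Ch. 2]. Here we use $1-\delta^{1/5}<(1-2\delta)^2$, which holds because $4\delta^{4/5}(1-\delta)\le3\cdot4^{-4/5}<1$ on $(0,1/4]$.

## 3. Proof of the Main Theorem

By scaling, take $\sigma=1$.

### Proof of Theorem 1(a)

*Sampling error.* This step is as in [1]. Let $J$ be the number of revealed values, $G$ their common distribution function, and $G_J$ their empirical distribution function. We have $\mathbb EJ\le m:=Ne^\lambda$, and $w\le 1$ gives $m\ge6400\ell$.

Apply (F1), and then (F2) conditionally on $J$. With probability at least $1-4e^{-\ell}=1-\delta$, we get $|J-\mathbb EJ|\le2\sqrt{m\ell}\le m$ and
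$$d_K(\hat R_n,R)=\frac{\|JG_J-(\mathbb EJ)G\|_\infty}{n}\le\frac{\sqrt{J\ell/2}+|J-\mathbb EJ|}{n}\le\frac{3\sqrt{m\ell}}n=\frac{3pw}{80}.$$
On this event $\mathcal R(\theta)$, and hence also $\mathcal R(\hat\theta^K)$, is within $3pw/80$ of $\hat R_n$. So these two classes are within $0.075\,pw$ of each other.

*Separation.* Put $\Delta=|\hat\theta^K-\theta|$, and translate so that the two classes are $\mathcal R(0)$ and $\mathcal R(\Delta)$. Let $h_0,h_1$ be the densities of any two respective members, and let $s\ge1$. For $x\le-s$ we have $\phi_\Delta(x)/\phi_0(x)=e^{\Delta x-\Delta^2/2}\le e^{-s\Delta}$. So (1) gives
$$h_0(x)-h_1(x)\ge p\,(1-e^{\lambda-s\Delta})\,\phi_0(x).$$
Integrate over $(-\infty,-s]$ and compare with the previous step:
$$(1-e^{\lambda-s\Delta})\,\Phi(-s)\le0.075\,w .$$

Take $s^2=1+\log(v/w)$, so that $\Phi(-s)\ge0.15\,w/v$ by (F3). Then $e^{\lambda-s\Delta}\ge1-v/2\ge e^{-v}$. That is, $\Delta\le(\lambda+v)/s$. ∎

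### Proof of Theorem 1(b)

By (F4), it suffices to find $R_0\in\mathcal R(0)$ and $R_1\in\mathcal R(\Delta)$ with $\mathrm{KL}(R_0,R_1)\le\frac12p\Delta^2e^{-t^2/2}$. If $t=0$, the densities $p\phi_0$ and $p\phi_\Delta$ give equality.

If $t>0$, put $g=\max(\phi_0,\phi_\Delta)$ and
$$h_0=p\min(g,e^\lambda\phi_0),\qquad h_1=p\min(g,e^\lambda\phi_\Delta).$$
These satisfy (1). The reflection $x\mapsto\Delta-x$ exchanges them, so the two laws give $\star$ the same mass.

The densities differ only on $A=\{\phi_0>e^\lambda\phi_\Delta\}=(-\infty,-t)$ and on its reflection. At $x=-t-y\in A$ we have $h_0=p\phi(t+y)$ and $h_1=e^{-\Delta y}h_0$. Hence
$$\mathrm{KL}(R_0,R_1)=\int_A(h_0-h_1)\log\frac{h_0}{h_1}=p\int_0^\infty(1-e^{-\Delta y})\,\Delta y\,\phi(t+y)\,dy\le\tfrac12p\Delta^2e^{-t^2/2}.$$
The last step uses $1-e^{-\Delta y}\le\Delta y$ and $\phi(t+y)\le e^{-t^2/2}\phi(y)$. ∎

### Deduction of (i)

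Put $v_0=80\sqrt{\ell/N^{1-\xi}}\le1$. Since $\lambda\le b\le\frac\xi2\log N$, we have $v_0/w=(N^\xi e^{-\lambda})^{1/2}\ge N^{\xi/4}$. In particular $w\le v_0\le1$, so Theorem 1(a) applies.

If $b>v_0/20$, which is the third regime, take $v=v_0$. This gives
$$|\hat\theta^K-\theta|\le \frac{42\,b}{\sqrt{\xi\log N}}.$$

Otherwise $\lambda\le1/20$, and $v=w$ gives $|\hat\theta^K-\theta|\le b+83\sqrt{\ell/N}$. This proves the claim in the first two regimes, since $\log N\ge1$. ∎

### Deduction of (ii)

In Theorem 1(b), the choice $\Delta^2=2\log(1/\delta)/(5N)$ gives
$$\mathcal M(\delta)\ge\frac{\log(1/\delta)}{10N}. \tag{2}$$
This suffices if $\lambda=0$. For $u\ge\lambda>0$, the choice $\Delta=\lambda/(2\sqrt u)$ has $t\ge\frac74\sqrt u$, and so $t^2/2\ge3u/2$. Thus
$$\frac{N\lambda^2}{4u}e^{-3u/2}\le\tfrac25\log(1/\delta)\quad\Longrightarrow\quad\mathcal M(\delta)\ge\frac{\lambda^2}{16u}. \tag{3}$$
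For $u=\log N$, the leftmost quantity is at most $(\log N)/(4\sqrt N)\le1/4$, so (3) applies. Averaging (2) and (3) gives the stated bound.

Finally, samples from the laws with densities $p\phi_0$ and $p\phi_\Delta$ both equal $(\star,\dots,\star)$ with probability $(1-p)^n$. If this exceeds $2\delta$, then (F4) applies for every $\Delta$, and $\mathcal M(\delta)=\infty$. ∎

This completes the proof of the Main Theorem. Other substitutions close its logarithmic gap.

**Corollary 2.** *Let $\delta\le1/4$ and $N\ge6400e^{2\lambda}\ell$, and put $u=\log(e+N\lambda^2/\ell)$. Then $\mathcal M(\delta)\asymp\sigma^2(\ell/N+\lambda^2/u)$, and $\hat\theta^K$ attains this rate.*

*Proof.* The hypothesis says $w^{-2}\ge e^\lambda$. For the upper bound, apply Theorem 1(a).

- If $\lambda\le1$, take $v=\max(w,\lambda)$. Then $w^2\asymp\ell/N$ and $1+\log(v/w)\asymp u$.
- If $\lambda>1$, take $v=1$. Then $N\lambda^2/\ell=6400\lambda^2e^\lambda w^{-2}\le6400w^{-6}$, so $u\lesssim1+\log(1/w)$.

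For the lower bound, note that $u\ge\max(1,\lambda)$, $N\lambda^2\le\ell e^u$ and $\ell\le2\log(1/\delta)$. So the leftmost quantity in (3) is at most $\ell/(4\sqrt e)\le\frac25\log(1/\delta)$. Combine (2) and (3). ∎

## 4. Arbitrary contamination

Let $X\in\mathbb R^d$ have mean $\theta$ and covariance $\Sigma$. Let $\Omega\in\{0,1\}^d$ be an independent mask, with $q_j=\mathbb E\Omega_j$, $q_{jk}=\mathbb E\Omega_j\Omega_k$ and $q_{\min}=\min_jq_j$. With probability $1-\epsilon$, the observation $Z$ reveals exactly the coordinates $X_j$ with $\Omega_j=1$. Otherwise $Z$ has an arbitrary law on $(\mathbb R\cup\{\star\})^d$.

Writing $\|S\|$ for the operator norm, put
$$S_{jk}=\frac{q_{jk}\Sigma_{jk}}{q_jq_k},\qquad r=\frac{\operatorname{tr}S}{\|S\|},\qquad\rho=\frac{\operatorname{tr}S+\|S\|\log(1/\delta)}n+\|S\|\epsilon,$$
with $0/0=0$ in the definition of $r$.

The upper bound of [1] is a reduction to a given complete-data estimator ALG, with constants $C$, $a\in(0,1]$ and $\epsilon_{\max}\in(0,1/2)$. ALG receives $m$ draws from an $\epsilon$-contaminated law with covariance $\Gamma$. Whenever $\epsilon\le\epsilon_{\max}$ and $\eta\in[e^{-am},1]$, its squared error is assumed to be at most
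$$C\Big(\frac{\operatorname{tr}\Gamma+\|\Gamma\|\log(1/\eta)}m+\|\Gamma\|\epsilon\Big) \tag{4}$$
with probability at least $1-\eta$. We take $C\ge1$, as is forced by Gaussian data with $d\to\infty$.

**Theorem 3.** *Let $T\ge1$ be an integer with $r\le25\cdot2^T$, and put $L=\log(2e\max(T,d)/\delta)$. Suppose*
$$\epsilon\le\min\Big(\epsilon_{\max},\frac{q_{\min}}{768C}\Big),\qquad nq_{\min}\ge\Big(192C+\frac{16}a\Big)TL. \tag{5}$$
*Then an estimator making $T+1$ calls to ALG has $\|\hat\theta-\theta\|_2^2\le250\,C\rho$ with probability at least $1-\delta$.*

For comparison, [1, §3, Theorem 5] splits the sample into $T=1+\lceil\log_2\{\frac C{48C+2}(r+2\log(2ed/\delta))\}\rceil$ parts, which presupposes $T\ge1$. It assumes
$$q_{\min}\ge\frac{(768C+32)\,\epsilon}{-\log(1-\epsilon_{\max})}+\Big(192C+\frac{16}a\Big)\frac{TL}n .$$
These conditions imply ours, since $-\log(1-\epsilon_{\max})\le2\epsilon_{\max}<1$. The bound obtained there is the larger quantity
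$$(288C+12)\Big(T\,\frac{\operatorname{tr}S+\|S\|\log(2T/\delta)}n+\|S\|\epsilon\Big).$$
Our algorithm differs from the one in [1]. Both take the $q_j$ as known, but theirs uses them only to initialise, while ours uses them in every round.

### Proof of Theorem 3

*The key identity.* For a centre $c\in\mathbb R^d$, complete $Z$ to the vector $Y(c)$ given by
$$Y_j(c)=\begin{cases}c_j+(Z_j-c_j)/q_j,&Z_j\ne\star,\\ c_j,&Z_j=\star.\end{cases}$$
This is augmented inverse probability weighting [8]. For an uncontaminated observation,
$$Y_j(c)-\theta_j=\frac{\Omega_j}{q_j}(X_j-\theta_j)+\Big(\frac{\Omega_j}{q_j}-1\Big)(\theta_j-c_j).$$
The first vector on the right has covariance $S$, and has mean zero given $\Omega$. The second is a centred function of $\Omega$. So $Y(c)$ has mean $\theta$ and covariance $S+B$, where $B$ is positive semidefinite and
$$\|B\|\le\operatorname{tr}B\le V(c):=\sum_j\frac{(c_j-\theta_j)^2}{q_j}\le\frac{\|c-\theta\|_2^2}{q_{\min}}. \tag{6}$$

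*The estimator.* Repeated recentring is as in [1, 5], and the median start is from [5]. For $k=0,\dots,T$, put
$$x_k=6\min(2^k,T),\qquad m_k=\lceil n/x_k\rceil,\qquad\delta_k=\delta/x_k.$$
We have $\sum_k1/x_k\le1/2$ and $n\ge192T$. So we can set aside disjoint batches of sizes $m_k$ and still have at least $n/4$ observations left.

Let $c^{T+1}$ be the coordinatewise median of the revealed entries of those remaining observations (zero for a coordinate with none). For $k=T,\dots,0$, let $c^k$ be the output of ALG, at level $\delta_k$, on the vectors $Y(c^{k+1})$ from batch $k$. Return $c^0$.

*The start.* Fix $j$. Score an observation $0$ if $Z_j=\star$, $+1$ if $|Z_j-\theta_j|\le2\sqrt{\Sigma_{jj}}$, and $-1$ otherwise. By Chebyshev's inequality and (5),
$$\mathbb E\,2^{-\text{score}}\le1-\tfrac38(1-\epsilon)q_j+\tfrac14(1-\epsilon)q_j+\epsilon\le1-q_j/12.$$
By Markov's inequality, the total score is positive except with probability $e^{-nq_{\min}/48}\le\delta/(2d)$. A positive total puts the median within $2\sqrt{\Sigma_{jj}}$ of $\theta_j$. Hence $V(c^{T+1})\le4\operatorname{tr}S$ with probability at least $1-\delta/2$.

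*The recursion.* Put $D_k=\|c^k-\theta\|_2^2$ and
$$\alpha_k=C\Big(\frac{\operatorname{tr}S+\|S\|\log(1/\delta_k)}{m_k}+\|S\|\epsilon\Big),\qquad\gamma_k=C\Big(\frac{\log(e/\delta_k)}{m_k}+\epsilon\Big).$$
Since $\log(e/\delta_k)\le L+\log3\le5L/3$, we have $\log(e/\delta_k)/m_k\le10TL/n$. By (5), it follows that $\delta_k\ge e^{-am_k}$ and $\gamma_k\le q_{\min}/16$.

Batch $k$ is independent of $c^{k+1}$. So (4) and (6) give
$$D_k\le\alpha_k+\gamma_kV(c^{k+1})\qquad(0\le k\le T),$$
except with total probability $\sum_k\delta_k\le\delta/2$. For $k<T$ this yields $D_k\le\alpha_k+D_{k+1}/16$. For $k=T$ it yields $D_T\le(1+4r)\alpha_T$, because $\gamma_T\|S\|\le\alpha_T$.

Finally, $\|S\|\le\operatorname{tr}S$ and $x_k\ge6$ give
$$\alpha_k\le x_k(1+\log x_k)\,C\rho\le\tfrac12x_k^2\,C\rho=18\min(4^k,T^2)\,C\rho.$$
Therefore
$$D_0\le\sum_{k=0}^T16^{-k}\alpha_k+4r\,16^{-T}\alpha_T\le\big(24+1800\,T^28^{-T}\big)C\rho\le250\,C\rho.\qquad∎$$

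For diagonal $\Sigma$, this matches the lower bound of [1] up to a constant. For completeness we prove that bound too, by standard methods.

**Theorem 4** ([1, §3, Theorem 6]). *Let $\Sigma$ be diagonal and positive definite, and let $\delta\le1/4$. Then $\mathcal M(\delta)\gtrsim\rho$ if $\epsilon<q_{\min}/(1+q_{\min})$, and $\mathcal M(\delta)=\infty$ otherwise.*

*Proof.* Fix $j$ and $\beta\in(0,1)$ with $(1-\epsilon)q_j\beta\le\epsilon$. Let $X$ have independent coordinates, with
$$X_j=\pm\sqrt{\frac{\Sigma_{jj}}{\beta(1-\beta)}}\;\mathrm{Ber}(\beta)$$
and $X_k\sim\mathsf N(0,\Sigma_{kk})$ for $k\ne j$. Both signs give covariance $\Sigma$, and the masked laws $R_\pm$ are at total variation distance $q_j\beta$.

The measure $(1-\epsilon)\max(R_+,R_-)$ has mass $(1-\epsilon)(1+q_j\beta)\le1$. Any probability measure above it is an $\epsilon$-contamination of both $R_+$ and $R_-$, as in [9]. So (F4) gives $\mathcal M(\delta)\ge\beta\Sigma_{jj}/(1-\beta)$.

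If $\epsilon\ge q_{\min}/(1+q_{\min})$, choose $j$ with $q_j=q_{\min}$ and let $\beta\to1$. Otherwise $\beta=\epsilon/q_j$ gives $\mathcal M(\delta)\ge\epsilon\max_jS_{jj}=\epsilon\|S\|$. (For $\epsilon=0$ this bound is trivial.)

For the other two terms, use uncontaminated $\mathsf N(\theta,\Sigma)$ data. The divergence between two such samples is $\frac n2\sum_j(\theta_j-\theta'_j)^2/S_{jj}$. Moving one coordinate and using (F4) gives $\mathcal M(\delta)\ge\|S\|\log(1/\delta)/(10n)$.

Following Assouad, now take $\theta_j=\pm0.1\sqrt{S_{jj}/n}$ with independent fair signs. By Pinsker's inequality, flipping one sign moves the law of the sample by at most $0.1$ in total variation. So any estimator gets each sign wrong with probability at least $0.45$.

Let $W\in[0,1]$ be the fraction of wrong signs, weighted by $S_{jj}$. Then $\mathbb P(W>0.2)\ge(0.45-0.2)/0.8>1/4$. The loss is at least $W\operatorname{tr}S/(100n)$, so $\mathcal M(\delta)\ge\operatorname{tr}S/(500n)$. ∎

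## Appendix: the dual description of realisability

The characterisation in [1, §2.3, Theorem 3] is not needed above, but it also has a short proof, by Strassen's separation argument [10].

Let $x\circledast\omega$ denote $x\in\mathbb R^d$ masked by $\omega\in\{0,1\}^d$. Let $\mathsf{MNAR}_P$ be the set of laws of $X\circledast\Omega$, where $X\sim P$ and $\Omega$ may depend arbitrarily on $X$. After subtracting the MCAR component, the theorem says the following.

*A probability law $Q$ lies in $\mathsf{MNAR}_P$ if and only if $Q(f)\le\mathbb E_P\max_\omega f(X\circledast\omega)$ for all bounded continuous $f$.*

*Proof.* The joint laws of $(X,\Omega)$ with $X\sim P$ form a convex, tight and weakly closed set, which is compact by Prokhorov's theorem. Masking is continuous, so $\mathsf{MNAR}_P$ is convex and weakly compact.

By Hahn–Banach separation, $Q\in\mathsf{MNAR}_P$ exactly when $Q(f)\le\sup_{Q'\in\mathsf{MNAR}_P}Q'(f)$ for all bounded continuous $f$. This supremum is attained by taking $\Omega$ to be the first maximiser of $\omega\mapsto f(X\circledast\omega)$. ∎
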